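# A Short Proof of the Secrecy Capacity Region of Parallel and Fading Broadcast Channels

Claude

*Autonomous unpublished manuscript*

**Abstract**

The parallel broadcast channel with confidential messages (BCC) is revisited. Its secrecy capacity region was found by Liang, Poor and Shamai for discrete subchannels, for Gaussian subchannels, and for ergodic fading. All three regions are derived here from first principles. The main simplification is in the Gaussian and fading converse, which is reduced to one change of variables applied to the whole received block. The power allocation is read off the diagonal of a Jacobian matrix. No single-letter region with auxiliary random variables is needed, and neither the Csiszár sum identity nor the entropy power inequality is invoked. Achievability is obtained for the three models at once, without typical sequences, from the fact that a likelihood ratio has mean one.

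## 1 Introduction

A transmitter that reaches two receivers may want both to decode one message while only the first learns another. Wyner [1] introduced this kind of secrecy requirement, and Csiszár and Körner [2] solved the discrete memoryless problem, known as the BCC. Liang, Poor and Shamai [3] determined the secrecy capacity region when the channel consists of independent subchannels. Their result has a discrete form [3, Theorem 1], a Gaussian form [3, Theorem 2], and a fading form [3, Corollary 5].

In [3], each form is derived from the preceding one. The discrete converse introduces two auxiliary random variables and applies the Csiszár sum identity twice. The Gaussian converse then passes to physically degraded subchannels, eliminates one auxiliary variable, and handles the other by the entropy power inequality, following Bergmans [4]. Achievability is quoted from [2].

Parts of this argument have since been shortened. Kramer [5] replaced the sum identity by a telescoping sum. Hou and Kramer [6] combined it with a Jensen bound on the leakage (see also Hayashi [7]) to give a short treatment of the wire-tap channel. They use typical sequences, and state the extension to the BCC without proof. Ly, Liu and Liang [8] treated the more general Gaussian vector channel by combining a single-letter converse, an enhanced channel built from optimality conditions, and an extremal entropy inequality. Other approaches to Gaussian optimality use the factorization of concave envelopes [9] or crossing properties of the minimum mean square error [10]. A direct fading converse appears in [11] for the case without a common message.

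Compared with these approaches, the Gaussian converse below never forms a single-letter optimization problem. We compare the code itself with an independent Gaussian input (Lemma 2), and the three rate bounds follow by substitution. The comparison allows different gains in every coordinate, so it covers fading without quantizing the states.

Two ideas in this converse are borrowed. Strengthening receiver 1 for the confidential message alone comes from [8], although here the strengthened gain is simply the larger of the two gains. The change of variables is the one in Rioul's proof of the entropy power inequality [12], used in the inverse direction and with weights that vary with the coordinate.

For achievability we use the superposition code of [2], the Jensen step of [6], and the standard union bound for maximum likelihood decoding. The discrete converse uses the auxiliary variables of [3] and the telescoping sum of [5], and we claim no improvement on that technique. The power optimization and outage results of [3] are applications of the capacity regions and are not revisited.

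Logarithms are binary, and $C(x)=\frac12\log(1+x)$. Boldface letters denote blocks of symbols, and inequalities between vectors hold componentwise. The standard normal law has density $\phi$, distribution function $\Phi$ and differential entropy $\eta$.

Sections 2, 3 and 4 treat the discrete, Gaussian and fading channels in turn. The two lemmas are proved where they are stated, and the appendices deduce the capacity regions.

## 2 Parallel BCCs

### 2.1 Channel Model

There are $L$ independent memoryless subchannels $p_l(y_l,z_l|x_l)$ with finite alphabets. A code of length $n$ maps independent uniform messages $W_0$ and $W_1$, possibly at random, to an input block $\mathbf X$. The messages take $M_0$ and $M_1$ values. Receiver 1 estimates both from $\mathbf Y$, and receiver 2 estimates $W_0$ from $\mathbf Z$. Let $P_e$ be the probability that some estimate is wrong.

The secrecy capacity region $\mathcal C_s$ consists of the pairs $(R_0,R_1)$ for which some sequence of codes satisfies
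$$\tfrac1n\log M_j\to R_j\ \ (j=0,1),\qquad P_e\to0,\qquad \tfrac1nH(W_1|\mathbf Z)\to R_1 .$$
This set is closed, by a diagonal argument. The same definitions apply in Sections 3 and 4.

All the converses start from the bound
$$n(R_0,R_0,R_1)\le \mathcal I+o(n),\tag{1}$$
where
$$\mathcal I:=\Big(I(W_0;\mathbf Y),\ \ I(W_0;\mathbf Z),\ \ I(W_1;\mathbf Y|W_0)-I(W_1;\mathbf Z|W_0)\Big).$$
The first two components follow from Fano's inequality. For the third, we write
$$\begin{aligned}H(W_1|\mathbf Z)&\le H(W_1|W_0,\mathbf Z)+H(W_0|\mathbf Z)\\&=I(W_1;\mathbf Y|W_0)-I(W_1;\mathbf Z|W_0)+H(W_1|W_0,\mathbf Y)+H(W_0|\mathbf Z)\end{aligned}$$
and apply Fano's inequality to the last two terms.

### 2.2 Secrecy Capacity Region of Parallel BCCs

**Theorem 1** ([3, Theorem 1]). *For the parallel BCC, $\mathcal C_s$ is the set of nonnegative pairs that satisfy*
$$\begin{aligned}R_0&\le\min\Big\{\sum_l I(Q_l;Y_l),\ \sum_l I(Q_l;Z_l)\Big\},\\ R_1&\le\sum_l\big[I(U_l;Y_l|Q_l)-I(U_l;Z_l|Q_l)\big]\end{aligned}\tag{2}$$
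*for some distribution $\prod_l p(q_l)p(u_l|q_l)p(x_l|u_l)p_l(y_l,z_l|x_l)$. Each $Q_l$ may be taken to be a function of $U_l$.*

The proof is in Appendix A. Its direct part rests on the following lemma, which also applies to the Gaussian and fading channels.

For each $n$, take a random pair $(\mathbf Q,\mathbf U)$ and a rule by which the transmitter produces its input from $\mathbf U$. Thus $\mathbf Q\to\mathbf U\to(\mathbf Y,\mathbf Z)$ is a Markov chain. Define the likelihood ratios
$$\rho_1=\frac{p(\mathbf Y|\mathbf Q)}{p(\mathbf Y)},\quad \rho_2=\frac{p(\mathbf Z|\mathbf Q)}{p(\mathbf Z)},\quad \rho_3=\frac{p(\mathbf Y|\mathbf U)}{p(\mathbf Y|\mathbf Q)},\quad \rho_4=\frac{p(\mathbf Z|\mathbf U)}{p(\mathbf Z|\mathbf Q)}.$$

**Lemma 1.** *Suppose that each $\frac1n\log\rho_j$ converges in $L^1$ to a constant $I_j$. Then $\mathcal C_s$ contains every nonnegative pair with $R_0\le\min\{I_1,I_2\}$ and $R_1\le I_3-I_4$. This remains true under the constraint $\|\mathbf X\|^2\le nP$ if $\Pr\{\|\mathbf X\|^2>nP\}\to0$.*

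*Proof.* Since $\mathcal C_s$ is closed, we may assume that each rate is zero or strictly below its bound. Let $M_j=\lceil2^{nR_j}\rceil$ for $j=0,1$. Let $M_2=\lceil2^{nI_4}\rceil$ if $R_1>0$, and $M_2=1$ otherwise.

Draw words $\mathbf Q(w_0)$ independently from $p(\mathbf q)$. For each $w_0$, draw $M_1M_2$ words $\mathbf U(w_0,w_1,w_2)$ independently from $p(\mathbf u|\mathbf Q(w_0))$. Call this codebook $\mathcal K$. The encoder picks $W_2$ uniformly and uses $\mathbf U=\mathbf U(W_0,W_1,W_2)$. With $\mathbf Q=\mathbf Q(W_0)$, the variables $(\mathbf Q,\mathbf U,\mathbf X,\mathbf Y,\mathbf Z)$ have the given law.

Each receiver chooses the $\mathbf Q$-word under which its output is most likely. Receiver 1 then chooses the most likely $\mathbf U$-word attached to it.

Condition on $(W_0,W_1,W_2,\mathbf Q,\mathbf U,\mathbf Y,\mathbf Z)$. Any other $\mathbf Q$-word still has law $p(\mathbf q)$, and any other $\mathbf U$-word attached to $W_0$ has law $p(\mathbf u|\mathbf Q)$. Hence *each of the four ratios, evaluated at such an unused word, has conditional mean one.* By Markov's inequality, that ratio reaches $\rho_j$ with probability at most $1/\rho_j$. Therefore
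$$\mathrm E P_e\le \mathrm E\min\Big\{1,\ \frac{M_0-1}{\rho_1}+\frac{M_0-1}{\rho_2}+\frac{M_1M_2-1}{\rho_3}\Big\}\to0 .$$

There is no leakage if $R_1=0$. Otherwise,
$$\begin{aligned}I(W_1;\mathbf Z|\mathcal K)&\overset{(a)}\le I(W_1;\mathbf Z|\mathcal K,W_0)\overset{(b)}\le \mathrm E\log\frac{M_2^{-1}\sum_{w_2}p(\mathbf Z|\mathbf U(W_0,W_1,w_2))}{p(\mathbf Z|\mathbf Q)}\\&\overset{(c)}\le \mathrm E\log\Big(1+\frac{\rho_4}{M_2}\Big)\le1+\mathrm E\,|\log\rho_4-nI_4|=o(n).\end{aligned}$$
Here $(a)$ uses the independence of $W_0$, $W_1$ and $\mathcal K$. In $(b)$, the numerator is the density of $\mathbf Z$ given $(\mathcal K,W_0,W_1)$, so the gap is the mean relative entropy between the law of $\mathbf Z$ given $(\mathcal K,W_0)$ and $p(\cdot|\mathbf Q)$. Step $(c)$ is Jensen's inequality over the unused words. Some sequence of codebooks therefore has $P_e+\frac1nI(W_1;\mathbf Z)\to0$.

Under the power constraint, let $F$ be the indicator of $\|\mathbf X\|^2>nP$, and add $\Pr\{F=1\}$ to this sum before choosing the codebooks. The encoder now sends zeros from the first symbol that would violate the constraint. The outputs change only when $F=1$, so $P_e$ still vanishes. The new output $\mathbf Z'$ satisfies
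$$H(W_1|\mathbf Z')\ge H(W_1|\mathbf Z,F)-\Pr\{F=1\}\log M_1\ge H(W_1|\mathbf Z)-o(n).\qquad\square$$

## 3 Parallel Gaussian BCCs

We now let subchannel $l$ add real Gaussian noise of variance $\mu_l^2>0$ at receiver 1 and $\nu_l^2>0$ at receiver 2. The noises are independent across time and subchannels, but may be correlated between the receivers. The input satisfies $\|\mathbf X\|^2\le nP$. Let $A=\{l:\mu_l^2<\nu_l^2\}$.

**Theorem 2** ([3, Theorem 2]). *For the parallel Gaussian BCC, $\mathcal C_s$ is the set of nonnegative pairs that satisfy*
$$\begin{aligned}R_0&\le\min\Big\{\sum_l C\Big(\frac{p_{l0}}{\mu_l^2+p_{l1}}\Big),\ \sum_l C\Big(\frac{p_{l0}}{\nu_l^2+p_{l1}}\Big)\Big\},\\ R_1&\le\sum_l\Big[C\Big(\frac{p_{l1}}{\mu_l^2}\Big)-C\Big(\frac{p_{l1}}{\nu_l^2}\Big)\Big]\end{aligned}\tag{3}$$
*for some nonnegative powers with $\sum_l(p_{l0}+p_{l1})\le P$ and $p_{l1}=0$ for $l\notin A$.*

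The proof, in Appendix B, does not use Theorem 1. Its converse rests on a comparison between an arbitrary input and an independent Gaussian input.

Let $W$ take finitely many values, and let $\mathbf X\in\mathbb R^m$ have powers $P_k=\mathrm EX_k^2<\infty$. For a gain vector $g\in[0,\infty)^m$, put
$$\mathbf Y(g)=(\sqrt{g_k}X_k+N_k)_{k\le m},\qquad J(g)=I(\mathbf X;\mathbf Y(g)|W)=h(\mathbf Y(g)|W)-m\eta,$$
where $\mathbf N$ is standard normal and independent of $(W,\mathbf X)$.

If $g\le c$, then $\mathbf Y(g)$ can be simulated from $\mathbf S=\mathbf Y(c)$ as
$$O_k=\sqrt{t_k}\,S_k+\sqrt{1-t_k}\,V_k,\qquad t_k=g_k/c_k,\tag{4}$$
where $\mathbf V$ is a further independent standard normal vector and $0/0=1$.

**Lemma 2.** *For every gain vector $c$ there are numbers $s_k\in[0,P_k]$ such that*
$$J(g)\ge\sum_kC(g_ks_k)\quad\text{for all }0\le g\le c,\qquad\text{with equality at }g=c.$$

*Proof.* Let $F_k$ and $f_k$ be the conditional distribution function and density of $S_k$ given $(W,S_1,\dots,S_{k-1})$. Because of the Gaussian noise, they are smooth in $S_1,\dots,S_k$, and $f_k$ is positive and bounded. Define
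$$G_k=\Phi^{-1}(F_k(S_k)),\qquad D_k=\frac{\partial G_k}{\partial S_k}=\frac{f_k(S_k)}{\phi(G_k)}>0 .$$
Each $G_k$ is standard normal, so
$$-\mathrm E\log D_k=h(S_k|W,S_1,\dots,S_{k-1})-\eta .\tag{5}$$
This number is at least $0$, by conditioning on $\mathbf X$. It is at most $C(c_kP_k)$, by the maximum entropy bound. We write it as $C(c_ks_k)$ with $s_k\in[0,P_k]$. The chain rule then gives the equality at $g=c$.

Now fix $g\le c$, and put $\sigma_k=\sqrt{1+c_ks_k}$, so that $\mathrm E\log D_k=-\log\sigma_k$. We pair the output $O_k$ in (4) with
$$B_k=\sigma_k\sqrt{t_k}\,V_k-\sqrt{1-t_k}\,G_k .$$
This variable is normal with variance $t_k\sigma_k^2+1-t_k=1+g_ks_k$.

For each value of $W$, the map $(\mathbf S,\mathbf V)\mapsto(\mathbf O,\mathbf B)$ is injective. Indeed, once the earlier coordinates are known, the quantity
$$\sigma_k\sqrt{t_k}\,O_k-\sqrt{1-t_k}\,B_k=t_k\sigma_kS_k+(1-t_k)G_k$$
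is strictly increasing in $S_k$. Thus $(O_k,B_k)$ determines $S_k$, and then $V_k$.

The Jacobian matrix of this map is block triangular, and its $k$th $2\times2$ diagonal block has determinant $\Delta_k=t_k\sigma_k+(1-t_k)D_k$. Since $\log\Delta_k$ is a convex function of $\log D_k$, Jensen's inequality gives
$$\mathrm E\log\Delta_k\ge\log\Big(t_k\sigma_k+\frac{1-t_k}{\sigma_k}\Big)=2C(g_ks_k)-C(c_ks_k).\tag{6}$$
The expectation is finite because $\Delta_k$ lies between $\sigma_k$ and $D_k$. Consequently,
$$\begin{aligned}J(g)+\sum_kC(g_ks_k)+2m\eta&=h(\mathbf O|W)+\sum_kh(B_k)\\&\overset{(a)}\ge h(\mathbf O,\mathbf B|W)\\&\overset{(b)}=h(\mathbf S|W)+h(\mathbf V)+\sum_k\mathrm E\log\Delta_k\\&\overset{(c)}\ge2\sum_kC(g_ks_k)+2m\eta,\end{aligned}$$
where $(a)$ is subadditivity of entropy, $(b)$ is the change of variables formula, and $(c)$ combines (6) with the equality at $g=c$. $\square$

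**Remark 1.** Lemma 2 can also be deduced from the chain rule and the conditional entropy power inequality, and we do not claim it as a new inequality. It shortens the converse because one vector $(s_k)$ serves every $g\le c$. Both receivers are therefore covered at once, even when neither output is a degraded version of the other.

## 4 Fading BCCs: Ergodic Secrecy Capacity Region

The fading channel is
$$Y_i=h_{1i}X_i+N_{1i},\qquad Z_i=h_{2i}X_i+N_{2i},$$
with proper complex Gaussian noises of variances $\mu^2$ and $\nu^2$, i.i.d. over time. The states $\underline h_i=(h_{1i},h_{2i})$ form a stationary ergodic process, independent of the messages and noises. Every terminal learns $\underline h_i$ at time $i$, so we include the states in both $\mathbf Y$ and $\mathbf Z$. The input satisfies $\mathrm E\|\mathbf X\|^2\le nP$ with $P>0$.

**Corollary 1** ([3, Corollary 5]). *For the fading BCC, $\mathcal C_s$ is the closure of the set of nonnegative pairs that satisfy*
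$$\begin{aligned}R_0&\le\min\Big\{\mathrm E\log\Big(1+\frac{p_0|h_1|^2}{\mu^2+p_1|h_1|^2}\Big),\ \mathrm E\log\Big(1+\frac{p_0|h_2|^2}{\nu^2+p_1|h_2|^2}\Big)\Big\},\\ R_1&\le\mathrm E\Big[\log\Big(1+\frac{p_1|h_1|^2}{\mu^2}\Big)-\log\Big(1+\frac{p_1|h_2|^2}{\nu^2}\Big)\Big]\end{aligned}\tag{7}$$
*for some nonnegative functions $p_0(\underline h),p_1(\underline h)$ with $\mathrm E[p_0+p_1]\le P$ and with $p_1=0$ wherever $|h_1|^2/\mu^2\le|h_2|^2/\nu^2$.*

The proof is in Appendix C.

**Remark 2.** The closure is not written in [3]. Appendix C shows that it can be omitted whenever both links have finite ergodic capacity, that is, whenever $\mathrm E\log(1+|h_1|^2+|h_2|^2)<\infty$.

## 5 Conclusions

We have derived the discrete, Gaussian and fading secrecy capacity regions of [3] without quoting any coding theorem. One conditional mean yields reliability through Markov's inequality and secrecy through Jensen's inequality. One change of variables yields the Gaussian and fading converses, which no longer depend on the discrete converse.

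# Appendix

## A Proof of Theorem 1

For achievability, apply Lemma 1 to $n$ independent copies of the distribution in the theorem. By the law of large numbers, $I_1,\dots,I_4$ are the sums over $l$ of $I(Q_l;Y_l)$, $I(Q_l;Z_l)$, $I(U_l;Y_l|Q_l)$ and $I(U_l;Z_l|Q_l)$.

For the converse, number the $m=nL$ subchannel uses in any order, and put
$$T_k=(W_0,Y_1,\dots,Y_{k-1},Z_{k+1},\dots,Z_m).$$
The uses are independent given the input, so $(W_1,T_k)\to X_k\to(Y_k,Z_k)$ is a Markov chain. The chain rule, applied forwards to $\mathbf Y$ and backwards to $\mathbf Z$, gives
$$I(W_0;\mathbf Y)\le\sum_kI(T_k;Y_k),\qquad I(W_0;\mathbf Z)\le\sum_kI(T_k;Z_k).\tag{8}$$
With $d_k=I(W_1;Y_1,\dots,Y_k,Z_{k+1},\dots,Z_m|W_0)$, the third component of $\mathcal I$ is
$$d_m-d_0=\sum_k(d_k-d_{k-1})=\sum_k\big[I(W_1;Y_k|T_k)-I(W_1;Z_k|T_k)\big].\tag{9}$$

For each subchannel $l$, pick one of its $n$ uses, $\kappa$, uniformly and independently of everything else. Take $Q_l=(\kappa,T_\kappa)$ and $U_l=(W_1,Q_l)$, together with the input and outputs of use $\kappa$. Then (1), (8) and (9) give (2) up to $o(1)$. Each summand of (2) involves one subchannel only, so we may take the product of these $L$ laws.

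The $o(1)$ term is removed by the usual cardinality argument. Fix $l$ and drop it from the notation. By Carathéodory's theorem, a finite average of vectors in $\mathbb R^d$ is a convex combination of at most $d+1$ of them.

- For each $q$, keep at most $|\mathcal X|+1$ values of $U$, preserving $p(x|q)$ and $H(Y|U,Q=q)-H(Z|U,Q=q)$.
- Then keep at most $|\mathcal X|+3$ values of $Q$, preserving $p(x)$, $H(Y|Q)$, $H(Z|Q)$ and $I(U;Y|Q)-I(U;Z|Q)$.

The bounds in (2) are unchanged, and $Q$ remains a function of $U$. The distributions now lie in a fixed compact set, and any limit point satisfies (2). $\square$

## B Proof of Theorem 2

For achievability, we may assume by continuity that the total power is less than $P$. Let $\mathbf U=(\mathbf Q,\mathbf Q')$ have independent standard normal entries, and send
$$X_{li}=\sqrt{p_{l0}}\,Q_{li}+\sqrt{p_{l1}}\,Q'_{li}.$$
The law of large numbers verifies the hypotheses of Lemma 1, with
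$$I_1=\sum_lC\Big(\frac{p_{l0}}{\mu_l^2+p_{l1}}\Big),\qquad I_3=\sum_lC\Big(\frac{p_{l1}}{\mu_l^2}\Big).$$
Replacing $\mu_l$ by $\nu_l$ gives $I_2$ and $I_4$. Hence (3) is achievable.

For the converse, scale the $m=nL$ outputs of each receiver to unit noise variance. The receivers then observe $\mathbf Y(a)$ and $\mathbf Y(b)$, where $a_k=1/\mu_l^2$ and $b_k=1/\nu_l^2$ when use $k$ belongs to subchannel $l$. Each mutual information in $\mathcal I$ involves only one receiver, so the correlation between their noises is irrelevant.

Set $W=W_0$ and $c_k=\max\{a_k,b_k\}$. For $g\in\{a,b\}$, the maximum entropy bound gives
$$I(W_0;\mathbf Y(g))=I(\mathbf X;\mathbf Y(g))-J(g)\le\sum_kC(g_kP_k)-J(g).$$
We also have
$$\begin{aligned}&I(W_1;\mathbf Y(a)|W_0)-I(W_1;\mathbf Y(b)|W_0)\\&\quad\le I(W_1;\mathbf Y(c)|W_0)-I(W_1;\mathbf Y(b)|W_0)\\&\quad=J(c)-J(b)-\big[I(\mathbf X;\mathbf Y(c)|W_0,W_1)-I(\mathbf X;\mathbf Y(b)|W_0,W_1)\big]\\&\quad\le J(c)-J(b),\end{aligned}$$
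where both inequalities follow from (4) and data processing. Substituting Lemma 2 into these three bounds yields
$$\mathcal I\le\sum_kr_{a_k,b_k}(P_k,s_k),\tag{10}$$
where, for scalar gains $a,b$ and $c=\max\{a,b\}$,
$$r_{a,b}(p,s)=\big(C(ap)-C(as),\ \ C(bp)-C(bs),\ \ C(cs)-C(bs)\big).$$
The derivation of (10) is valid for arbitrary nonnegative gain vectors.

It remains to average over time. Fix scalar gains $a,b$, and let $(p,s)$ be random with $0\le s\le p$ and $\bar p=\mathrm Ep<\infty$. We claim that
$$\mathrm E\,r_{a,b}(p,s)\le r_{a,b}(\bar p,\bar s),\tag{11}$$
where $\bar s=0$ if $a\le b$, and $\bar s$ solves $C(a\bar s)=\mathrm EC(as)$ if $a>b$.

Concavity of $C$ gives $\bar s\le\bar p$ and bounds the terms containing $p$. This settles the case $a\le b$, in which the third component vanishes. If $a>b$, then
$$C(bs)=\tfrac12\log\Big(1-\frac ba+\frac ba\,2^{2C(as)}\Big)$$
is convex in $C(as)$. Hence $\mathrm EC(bs)\ge C(b\bar s)$, which proves (11).

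Apply (11) to a uniformly chosen use of subchannel $l$, and set $p_{l1}=\bar s$ and $p_{l0}=\bar p-\bar s$. These powers are admissible, and the components of $r_{a,b}(\bar p,\bar s)$ are the three summands in (3). Thus (1) and (10) give (3) up to $o(1)$. Compactness of the set of admissible powers completes the proof. $\square$

## C Proof of Corollary 1

For achievability, suppose first that $\mathrm E[p_0+p_1]<P$ and that both powers vanish outside a bounded set of states. Let $\mathbf U=(\mathbf Q,\mathbf Q')$ have independent proper complex Gaussian entries of unit variance, and send
$$X_i=\sqrt{p_0(\underline h_i)}\,Q_i+\sqrt{p_1(\underline h_i)}\,Q'_i .$$
The states are independent of $\mathbf U$, so their law cancels from each $\rho_j$. Each $\log\rho_j$ is therefore a sum over $i$ of a fixed integrable function of $(\underline h_i,Q_i,Q_i',N_{1i},N_{2i})$, and so is $\|\mathbf X\|^2$.

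A stationary ergodic process and an independent i.i.d. process are jointly ergodic. The $L^1$ ergodic theorem and Lemma 1 thus show that (7) is achievable. For a general allocation, multiply both powers by $\theta\,\mathbf 1\{\|\underline h\|\le1/(1-\theta)\}$ and let $\theta\uparrow1$. The three integrands in (7) increase to their original values, so monotone convergence applies.

For the converse, note that the states are independent of the messages, so $\mathcal I$ is the average of its values conditioned on the state sequence. Given that sequence, each receiver can remove its phase and scale its noise. This produces $m=2n$ real uses, two at each time, with gains $a=2|h_1|^2/\mu^2$ and $b=2|h_2|^2/\nu^2$.

Hence (10) holds for almost every state sequence. The numbers $P_k$ and $s_k$ are measurable functions of that sequence, by (5), where we take $s_k=0$ if $c_k=0$. All summands are nonnegative, so we may take expectations.

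Pick one of the $2n$ uses uniformly. Its state $\underline h$ has the stationary law. Applying (11) conditionally on $\underline h$ gives
$$\mathcal I\le2n\,\mathrm E\,r_{a,b}\big(\bar p(\underline h),\bar s(\underline h)\big),\qquad 2\,\mathrm E\bar p\le P .$$
With $p_1=2\bar s$ and $p_0=2(\bar p-\bar s)$, this and (1) give (7) up to $o(1)$, which proves the corollary. $\square$

We finally verify Remark 2. Komlós's theorem [13] states that an $L^1$-bounded sequence has a subsequence all of whose further subsequences have almost surely convergent Cesàro means.

Take a convergent sequence of pairs satisfying (7), and write their allocations as $(p^{(j)},s^{(j)})$ in the real normalization above. Under the assumption of Remark 2, both $p^{(j)}$ and $C(as^{(j)})$ are bounded in $L^1$. We pass to a subsequence along which both have almost surely convergent Cesàro means.

These means define the allocations $(\bar p,\bar s)$ of (11), whose rates dominate the averaged rates. Their limit satisfies the power constraint by Fatou's lemma. The components of $r_{a,b}(\bar p,\bar s)$ lie between $0$ and $C(c)+C(\bar p)$, and are uniformly integrable because $\mathrm E\bar p\le P/2$. The limiting allocation therefore supports the limiting rate pair.
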